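# A short proof of the Henning–Külske theorem on pinning at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henning and Külske showed that the free and the height-period-two gradient Gibbs measures on a regular tree can be pinned at infinity by the limit of spherical averages. This limit has a smooth, strictly positive density. The pinned Gibbs measure is exponentially localized when the increments have exponential moments. It is neither translation invariant nor extreme, and in the free case it is not a Markov chain. We give one short proof of all these statements for both classes of measures. The key is that the limit is, conditionally, a sum of two independent variables with analytic densities. The proof also shows that the Markov property fails in the period-two case.

## 1. Previous results and what is new

Height-offset variables, and their use to lift gradient Gibbs measures to Gibbs measures, are due to Sheffield [S]. Lammers and Toninelli [LT, Remark 2.7] considered independent $\pm1$ increments on a tree. They observed that spherical averages form a martingale with independent increments, that its limit is a height-offset variable, and that the fractional part of the limit rules out extremality.

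Henning and Külske [HK, Theorems 2 and 3] proved the results summarized in the abstract for every positive symmetric transfer operator with a finite second moment. Theirs is the only proof I know of. Later related work concerns hard-constraint models: localization on general trees [HS], and height-periodic measures for graph homomorphisms [JKR].

The proof in [HK] consists of seven propositions and two lemmas. It treats each step first for the free state and then for period two. The main contribution here is a simpler proof, with one lemma and no case distinction.

| Claim | Proof in [HK] | Proof here |
|---|---|---|
| Convergence | Two martingale computations, counting pairs by branching point | One series of independent terms |
| Smoothness | Infinite product formula | One level of the tree |
| Positivity | Decomposition at a large radius, Minkowski sums, lattice supports | Convolution of two analytic densities |
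| Exponential tail | Inductive product formulas, cumulant expansions | One Taylor bound |
| Non-invariance | Two-site marginals along arithmetic progressions, with parity cases | Offsets at two centres differ by an unbounded amount |
| Not Markov | Ratios of conditional probabilities, Lebesgue differentiation | Two disjoint events are not independent |

The conclusions are also somewhat stronger.

* The Markov property fails for period two as well. In [HK] this is proved only for the free state.
* The hidden Ising measure need not be a Markov chain.
* Invariance fails under every automorphism that moves the root.

I borrow two ideas from [HK]: splitting the offset across an edge at the root, and the exponential decay of its characteristic function. There the decay is used to obtain smoothness. Here it is used to obtain analyticity, which is what shortens the remaining arguments. The lifting and non-extremality arguments follow the ideas of [S, LT]. All of these steps are proved below, and no result from these papers is assumed.

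## 2. Setting and theorem

Let $(V,E)$ be the tree in which every vertex has degree $d+1$, where $d\ge2$. Fix a root $\rho$ and orient the edges away from it. Write $|v|$ for the distance from $\rho$ to $v$. For $n\ge1$, the sphere $W_n=\{v:|v|=n\}$ has
$$N_n=(d+1)d^{n-1}$$
vertices. The heights $\sigma_v$ are the coordinates on $\Omega=\mathbb Z^V$. An edge $e=(x,y)$ has level $|e|=|y|$ and gradient $\eta_e=\sigma_y-\sigma_x$.

A *gradient measure* $\nu$ is a law for $(\eta_e)_{e\in E}$. **We regard it as a measure on $\Omega$ by setting $\sigma_\rho=0$.**

**Gibbs measures.** Let $Q:\mathbb Z\to(0,\infty)$ be symmetric, with $\sum_j j^2Q(j)<\infty$. For finite $\Lambda\subset V$, the kernel $\gamma_\Lambda$ keeps the heights outside $\Lambda$ and resamples those inside with probability proportional to $\prod_{e\cap\Lambda\ne\emptyset}Q(\eta_e)$.

A probability measure $\mu$ on $\Omega$ is *Gibbs* if $\mu(\gamma_\Lambda F)=\mu(F)$ for all finite $\Lambda$ and all bounded measurable $F$. A gradient measure is *gradient Gibbs* if it satisfies this identity for those $F$ that depend only on the gradients, that is, those with $F(\omega+1)=F(\omega)$.

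A measure on $\Omega$ is a *tree-indexed Markov chain* if, for all neighbours $x,y$, the conditional law of $\sigma_y$ given all heights on $x$'s side of the edge depends only on $\sigma_x$.

**Pinning at infinity.** Put
$$H_r=\frac1{N_r}\sum_{v\in W_r}\sigma_v,\qquad H=\limsup_{r\to\infty}H_r .$$
The function $H$ is tail measurable, and $H(\omega+a)=H(\omega)+a$ for all $\omega\in\Omega$ and $a\in\mathbb Z$. A function with these two properties is a *height-offset variable* for $\nu$ if it is finite $\nu$-a.s. In that case the pinned measure is
$$\mu=\text{the law of }(\sigma_v-\lfloor H\rfloor)_{v\in V}\text{ under }\nu .$$
Pinning does not change the gradients, and $0\le H<1$ holds $\mu$-a.s.

**The measures.** We work under a single hypothesis.

> **(M)** There is a finite set $\mathcal P$ of laws on $\mathbb Z$, each with mean zero and finite positive variance, and a probability measure $m$ on $\mathcal P^E$, such that
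> $$\nu=\int P_\pi\,m(d\pi).$$
> Here, under $P_\pi$, the gradients are independent and $\eta_e$ has law $\pi_e$.

Both classes of measures in [HK] satisfy (M) by definition.

* The *free state* has $\mathcal P=\{Q/\|Q\|_1\}$.
* For a *period-two measure*, define for $a\in\mathbb Z_2$
$$\bar Q(a)=\sum_{j\equiv a}Q(j),\qquad p_a(j)=\frac{Q(j)\mathbf 1_{\{j\equiv a\}}}{\bar Q(a)}.$$
Sample $\xi\in\mathbb Z_2^V$ from any Gibbs measure of the Ising model with edge weights $\bar Q(\xi_y-\xi_x)$, and set $\pi_{(x,y)}=p_{\xi_y-\xi_x}$. Thus $\mathcal P=\{p_0,p_1\}$.

In both cases each law in $\mathcal P$ is symmetric, nondegenerate and bounded by a multiple of $Q$. It therefore inherits the second moment of $Q$ and any exponential moments that $Q$ has. These measures are known to be gradient Gibbs [KS, HK23]; the appendix gives a direct check.

**Theorem.** *Suppose that $\nu$ satisfies* (M).

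**(a)** *$H_r\to H$ holds $\nu$-a.s. and in $L^2(\nu)$, so $H$ is a height-offset variable. If $\nu$ is gradient Gibbs for $Q$, then $\mu$ is Gibbs for $Q$.*

**(b1)** *Under $\nu$, the variable $H$ has a density that is real analytic, hence $C^\infty$, and strictly positive on $\mathbb R$.*

**(b2)** *Suppose that, for some $R>0$, every $p\in\mathcal P$ has a finite moment generating function on $(-R,R)$. Then for each $A<(d+1)R$ there is $B(A)<\infty$ such that*
$$\mu(|\sigma_\rho|\ge s)\le B(A)e^{-As}\qquad(s\in\mathbb N).$$

**(c1)** *$\mu$ is not invariant under any automorphism that moves $\rho$. In particular, it is not invariant under any nontrivial translation.*

**(c2)** *$\mu$ is not a tree-indexed Markov chain. If $\nu$ is gradient Gibbs for $Q$, then $\mu$ is not extreme among the Gibbs measures for $Q$.*

Applied to the two classes above, this gives every assertion of [HK, Theorems 2 and 3]. In their notation, $\mu$ is $\mu^H$, and $H$ under $\nu$ is $H^{\rho,0}$.

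## 3. Proof

We use two textbook facts.

* **Kolmogorov's theorem.** A series of independent centred random variables with summable variances converges a.s. and in $L^2$.
* **Fourier inversion.** A law with integrable characteristic function $\varphi$ has the bounded continuous density $\frac1{2\pi}\int e^{-itx}\varphi(t)\,dt$.

Write $\mathbb E_\pi$ for expectation under $P_\pi$.

### Proof of (a)

If $|e|\le r$, the fraction of $W_r$ that lies beyond the edge $e$ is $w_e=1/N_{|e|}$. Hence, when $\sigma_\rho=0$,
$$H_r=\sum_{|e|\le r}w_e\eta_e,\qquad\text{where}\qquad \sum_e w_e^2=\sum_{n\ge1}\frac1{N_n}<1. \tag{1}$$
By Kolmogorov's theorem, $H_r$ converges $P_\pi$-a.s., and
$$\mathbb E_\pi (H-H_r)^2\le\max_{p\in\mathcal P}\operatorname{Var}(p)\sum_{n>r}\frac1{N_n}.$$
Integrating over $\pi$ gives convergence $\nu$-a.s. and in $L^2(\nu)$.

For bounded measurable $F$, let $F^*(\omega)=F(\omega-\lfloor H(\omega)\rfloor)$ if $H(\omega)$ is finite, and $F^*(\omega)=0$ otherwise. Then $F^*$ depends only on the gradients, and $\mu(F)=\nu(F^*)$. The kernel $\gamma_\Lambda$ does not change $H$ and commutes with height shifts, so $(\gamma_\Lambda F)^*=\gamma_\Lambda(F^*)$. If $\nu$ is gradient Gibbs, it follows that
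$$\mu(\gamma_\Lambda F)=\nu\big(\gamma_\Lambda(F^*)\big)=\nu(F^*)=\mu(F).\qquad\square$$

### The lemma

Fix a neighbour $u$ of $\rho$. Let $E'$ consist of the edge $(\rho,u)$ and all edges beyond it, and let $E''=E\setminus E'$. Define two functions of the gradients, summing level by level:
$$Y=\sum_{e\in E'}w_e\eta_e,\qquad Z=\sum_{e\in E''}w_e\eta_e .$$
Both series converge a.s., as in (a). Under each $P_\pi$, the variables $Y$ and $Z$ are independent and $H=Y+Z$.

**Lemma.** *There are $C,c>0$ such that, for all $\pi$ and all $t\in\mathbb R$,*
$$|\mathbb E_\pi e^{itY}|\le Ce^{-c|t|},\qquad |\mathbb E_\pi e^{itZ}|\le Ce^{-c|t|}. \tag{2}$$
*Any law whose characteristic function satisfies such a bound has a bounded real-analytic density, which is positive outside a countable set.*

*Proof.* The characteristic function of $p\in\mathcal P$ satisfies $\hat p(s)=1-\frac12\operatorname{Var}(p)s^2+o(s^2)$. Since $\mathcal P$ is finite, there are $b,\delta>0$ such that $|\hat p(s)|\le e^{-bs^2}$ for all $p\in\mathcal P$ and $|s|\le\delta$.

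For $|t|>\delta N_1$, choose the level $n$ with $\delta/d<|t|/N_n\le\delta$. Each of $E'$ and $E''$ has at least $N_n/(d+1)$ edges at this level. Use independence and keep only these edges. Both moduli in (2) are then at most
$$\exp\Big(-\frac{N_n}{d+1}\cdot\frac{bt^2}{N_n^2}\Big)\le e^{-c|t|},\qquad c=\frac{b\delta}{d(d+1)}.$$
Taking $C=e^{c\delta N_1}$ covers the remaining $t$.

Under such a bound, the Fourier inversion integral is holomorphic in the strip $|\operatorname{Im}x|<c$. It is not identically zero, so its zeros are isolated. $\square$

In particular, under each $P_\pi$, the pair $(Y,Z)$ has a density $g_\pi(y)h_\pi(z)$ that is positive almost everywhere. Therefore
$$\nu\big((Y,Z)\in O\big)>0\quad\text{for every nonempty open }O\subset\mathbb R^2. \tag{3}$$

### Proof of (b1)

By independence, the characteristic function of $H=Y+Z$ satisfies the bound in (2) under each $P_\pi$. By averaging, it does so under $\nu$. So $H$ has analytic densities $f_\pi$ under $P_\pi$ and $f$ under $\nu$. For every $x\in\mathbb R$,
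$$f_\pi(x)=\int g_\pi(y)h_\pi(x-y)\,dy>0 .$$
The equality holds at every $x$ because both sides are continuous. The inequality holds because the integrand is positive for all but countably many $y$. Fubini's theorem in the inversion formula now gives $f(x)=\int f_\pi(x)\,m(d\pi)>0$. $\square$

### Proof of (b2)

We may assume $A>0$. Each $p\in\mathcal P$ is centred and $A/(d+1)<R$. So Taylor's theorem gives $K<\infty$ such that
$$\sum_j e^{tj}p(j)\le e^{Kt^2}\qquad\text{for }p\in\mathcal P,\ |t|\le\frac A{d+1}.$$
Since $w_e\le1/(d+1)$, independence and (1) give $\mathbb E_\pi e^{\pm AH_r}\le e^{KA^2}$. By Fatou's lemma, $\nu(e^{A|H|})\le2e^{KA^2}$. Markov's inequality yields
$$\mu(|\sigma_\rho|\ge s)=\nu(|\lfloor H\rfloor|\ge s)\le\nu(|H|\ge s-1)\le 2e^{KA^2+A}e^{-As}.\qquad\square$$

### Proof of (c1)

Suppose that $\mu$ is invariant under an automorphism sending $\rho$ to $v\ne\rho$. Define $H^v$ in the same way as $H$, using spheres centred at $v$. Since $H\in[0,1)$ holds $\mu$-a.s., so does $H^v\in[0,1)$. Height shifts do not change $H^v-H$, and therefore
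$$|H^v-H|<1\qquad\nu\text{-a.s.} \tag{4}$$

Let $k=|v|$, and take $u$ on the path from $\rho$ to $v$. Outside the branch through $u$, the sphere of radius $r>k$ about $v$ coincides with $W_{r-k}$. As $N_{r-k}/N_r=d^{-k}$, we have $\nu$-a.s. $H^v=U+d^{-k}Z$, where $U$ depends only on the gradients in $E'$. Thus
$$H^v-H=(U-Y)-(1-d^{-k})Z .$$
Under each $P_\pi$, the variable $Z$ is independent of $U-Y$, and it is unbounded by the lemma. This contradicts (4). $\square$

### Proof of (c2)

Suppose that $\mu$ is a Markov chain. Reveal the heights one at a time, in order of distance from $\rho$. The conditional law of each new height depends only on the height of its parent. Hence the branches at $\rho$ are conditionally independent given $\sigma_\rho$, and so are $Y$ and $Z$.

The law of $(Y,Z)$ under $\mu(\,\cdot\mid\sigma_\rho=0)$ is its law under
$$\nu(\,\cdot\mid 0\le Y+Z<1).$$
By (3), the conditioning event has positive probability, and each of $\{Y>1\}$ and $\{Z>1\}$ has positive conditional probability. But these two events cannot both occur when $Y+Z<1$. This contradicts independence.

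Finally, let $\nu$ be gradient Gibbs, so that $\mu$ is Gibbs. By (b1), the tail event $D=\{H<\frac12\}$ satisfies
$$\mu(D)=\nu\big(H-\lfloor H\rfloor<\tfrac12\big)\in(0,1).$$
Since $\gamma_\Lambda(\mathbf 1_DF)=\mathbf 1_D\gamma_\Lambda F$, both $\mu(\,\cdot\mid D)$ and $\mu(\,\cdot\mid D^c)$ are Gibbs. They are distinct, and $\mu$ is a nontrivial mixture of them. So $\mu$ is not extreme. $\square$

**Remark.** If one only wants to rule out invariance under the whole translation group, (a) suffices. Such invariance would give $\|\sigma_v-\sigma_\rho\|_{L^2(\mu)}\le2\|\sigma_\rho\|_{L^2(\mu)}<\infty$ for all $v$. But the gradients are orthogonal, so the square of the left side is at least $|v|\min_{p\in\mathcal P}\operatorname{Var}(p)$.

## Appendix: the two classes are gradient Gibbs

This known fact is an input to [HK]. We check it for completeness.

Let $V_r=\{v:|v|\le r\}$. For both classes there is a function $\kappa_r$ such that, for all $\omega\in\mathbb Z^{V_r}$,
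$$\nu\big(\eta_e=\eta_e(\omega)\text{ for all }|e|\le r\big)=\kappa_r(\omega|_{W_r})\prod_{|e|\le r}Q(\eta_e(\omega)). \tag{5}$$

For the free state, $\kappa_r$ is constant. For period two, apply the Gibbs property of the Ising measure in $V_{r-1}$. It says that the probability of $\xi|_{V_r}$ is a function of $\xi|_{W_r}$ times the product of the weights $\bar Q(\xi_y-\xi_x)$ over the edges of $V_r$. Exactly two spin configurations are compatible with the gradients of $\omega$, namely $\omega$ and $\omega+1$ modulo $2$. For each of them, the weights $\bar Q$ cancel the denominators of the laws $p_a$. This proves (5).

Now normalize the heights to vanish at a fixed vertex of $W_r$ instead of at $\rho$. Their law on $V_r$ is given by the right side of (5), and so it is preserved by $\gamma_\Lambda$ for every $\Lambda\subset V_{r-1}$. Hence $\nu(\gamma_\Lambda F)=\nu(F)$ for every bounded function $F$ of the gradients in $V_r$. Since $r$ is arbitrary and cylinder events determine a measure, $\nu$ is gradient Gibbs.
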